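# Hodge Ideals, Scaling Dimensions, and Localised Matter in F-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the uncharged matter localised at terminal singularities in F-theory, in any dimension and without assuming that the singularities are isolated. On threefolds, Arras, Grassi and Weigand identified this matter with the versal deformations of the singular points, counted by Milnor numbers $m_P$. For a curve $C$ of singularities in a fourfold they conjectured the number $g(C)\,m_P$. We disprove both the fourfold conjecture and the local-to-global principle behind the threefold count. In their place we prove an exact sequence which divides the deformations into a piece of intersection cohomology and the sections of a sheaf defined by a Hodge ideal. On fourfolds this gives closed formulas for the localised matter, including the corrections from special points of a Kleinian curve, and a relation to the Euler characteristic. On threefolds we show that the resulting bounds on the number of moduli which deform the singularities are sharp.

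## 1 Introduction

This article concerns the neutral massless fields which F-theory attaches to singularities without a Calabi-Yau resolution. We ask how many such fields there are, and which deformations of the compact geometry they describe.

If a codimension-two singularity of an elliptic fibration has a crepant resolution, its matter can be read off from the exceptional curves. At a $\mathbb Q$-factorial terminal singularity these curves are not available, and Arras, Grassi and Weigand [1] proposed to use deformations instead. For threefolds with Kleinian points $z^a+x_1^2+x_2^2+x_3^2=0$, where $a=2$ or $a$ is odd, they expressed the total number of neutral hypermultiplets through Betti and Milnor numbers. They assigned $m_P$ of these multiplets to each point $P$, one for each parameter of its versal deformation.

Grassi and Weigand [2] extended the total count to all $\mathbb Q$-factorial terminal threefolds. They also proposed the associated splitting of the Kuranishi space as a conjectural local-to-global principle. For fourfolds, [1, §6] conjectures that a curve $C$ of singularities contributes $g(C)m_P$. The review [3] gives the variant $m_P\,h^0(C,\sqrt{K_C})$ and notes that the corresponding theorems are lacking.

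Other work points to a different answer. M-theory on an isolated terminal singularity has a Higgs branch of dimension $\frac12(m_P+\sigma_P)$, with $\sigma_P$ the rank of the local class group [4, 5]; see also [6]. The smoothing theory of Namikawa and Steenbrink [7] and its extensions [8, 9] realise globally only a certain quotient of the versal space. These results concern isolated points. For fourfolds, the closest result we know is the count for a curve of conifold points without special points [10].

Section 3 develops a count that applies to all canonical hypersurface singularities. The localised moduli are the sections of a quotient $\mathcal Q$ of the sheaf of local deformations (Theorem 2). Along a locally trivial singular locus $Z$, we show that $\mathcal Q$ is built from fractional powers $K_Z^{\Delta_i}$, where the $\Delta_i\ge1$ are scaling dimensions of the transversal singularity (Theorem 4). On a fourfold, such a curve of genus $g_C\geq2$ carries

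$$n_l=(g_C-1)\sum_{\Delta_i\ge1}(2\Delta_i-1)+\sigma_{\rm inv}$$

localised moduli, where $\sigma_{\rm inv}$ counts the monodromy invariants with $\Delta=1$. For transversal type $A_2$ this is $\frac75(g_C-1)$, against the conjectured $2g_C$. Theorem 5 allows special points and evaluates their contribution for Kleinian curves. This covers the fourfold versions of the models in Sections 4 and 5 of [1]. Corollary 6 is the fourfold counterpart of the Euler characteristic formula of [1].

In Section 4 we turn to models with trivial gauge group. In the type II model of [1], only 30 of the 34 versal parameters are realised globally. In another Weierstrass model over $\mathbb P^2$, the Milnor numbers add up to 306, although there are only 272 moduli. The total hypermultiplet count of [1, 2], and hence anomaly cancellation, is unaffected. Section 5 treats models with gauge group $SU(2)$, and Section 6 concludes. The longer proofs are in the appendices.

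## 2 F-theory on Singular Elliptic Fibrations

By a Calabi-Yau $n$-fold, $n\ge3$, we mean a normal complex projective variety $X$ with $\omega_X\cong\mathcal O_X$, with $h^i(\mathcal O_X)=0$ for $0<i<n$, and with canonical hypersurface singularities. Such singularities are rational, hence Du Bois. Every terminal Calabi-Yau threefold is of this kind. Our examples are Weierstrass models $\pi:X\to B$,

$$y^2=x^3+fx+g,\qquad f\in H^0(-4K_B),\quad g\in H^0(-6K_B),$$

and their crepant blow-ups.

As in [1], neutral fields are counted by deformations. Put

$$T^1_X={\rm Ext}^1(\Omega^1_X,\mathcal O_X),\qquad {\rm CxDef}(X)=\dim T^1_X,\qquad \mathcal T^1=\mathcal Ext^1(\Omega^1_X,\mathcal O_X).$$

For $n=3$ there are $n_H^0=1+{\rm CxDef}(X)$ neutral hypermultiplets. For $n=4$ and in the absence of flux, ${\rm CxDef}(X)$ counts the chiral multiplets coming from the complex structure. We adopt this dictionary; our theorems are statements about varieties and do not depend on it.

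Let $r(X)$ be the rank of the global-to-local map

$$\lambda:T^1_X\to H^0(X,\mathcal T^1).$$

Its kernel consists of the first-order deformations which leave the singularities unchanged. A $\mathbb Q$-factorial terminal threefold is unobstructed [11] and smoothable [7], and by [1, 2]

$$n_H^0=\tfrac12\Big(b_3(X)+\sum_Pm_P\Big).\tag{2.1}$$

The local-to-global principle of [1, §3.4] and [2, §6] asserts in addition that the versal deformations split off from the Kuranishi space. For weighted homogeneous points, whose Tyurina number $\tau_P$ equals $m_P$, it implies

$$r(X)=\sum_Pm_P.\tag{2.2}$$

We will test (2.2) with the following standard observation.

**Lemma 1.** *For a Weierstrass model over a smooth rational surface $B$, the sequence*

$$H^0(-4K_B)\oplus H^0(-6K_B)\to T^1_X\to H^1(B,T_B)$$

*is exact. The first map varies $f$ and $g$.*

*Proof.* The cotangent triangle gives an exact sequence ${\rm Ext}^1(\mathbb L_{X/B},\mathcal O_X)\to T^1_X\to H^1(X,\pi^*T_B)$. Since $R^1\pi_*\mathcal O_X=K_B$ and $H^0(T_B\otimes K_B)=H^0(\Omega^1_B)=0$, the last group is $H^1(B,T_B)$.

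The first group classifies deformations over $B$. The zero section extends to any of these, because its normal bundle $K_B$ has $H^1=0$. The deformed fibration is therefore again a Weierstrass model. Its line bundle is unchanged because $H^1(\mathcal O_B)=0$. ∎

## 3 Localised Moduli in Presence of Terminal Singularities

### 3.1 Mathematical Background

Locally $X=\{F=0\}$ in a smooth variety $Y$, and $\mathcal T^1=\mathcal O_Y/(F,J_F)$ with $J_F$ the Jacobian ideal. Saito's microlocal $V$-filtration [12, 13] is a decreasing filtration of $\mathcal O_Y$ by ideals $\tilde V^\alpha$, $\alpha\in\mathbb Q$. We use the following known properties.

* **(V1)** One has $(F,J_F)\tilde V^\alpha\subset\tilde V^{\alpha+1}$, and $X$ is canonical exactly when $\tilde V^{>1}=\mathcal O_Y$ [12, 13]. In our setting, therefore, $(F,J_F)\subset\tilde V^{>2}$.
* **(V2)** At an isolated singularity, the jumps of $\tilde V$ on $\mathcal O_Y/J_F$ form the spectrum. It consists of $m_P$ rational numbers, symmetric about $\frac12\dim Y$. If $F$ has degree one for weights $w_i$, the induced filtration is the one by $\deg+\sum w_i$ [12, 14].
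* **(V3)** For $0<\alpha<1$, the ideal $\tilde V^{>\alpha}$ is the multiplier ideal $\mathcal J(F^\alpha)$ [13, §1.5].
* **(V4)** If $F=F_1+F_2$ in separate variables, then $\tilde V^\alpha(F)=\sum_{\alpha_1+\alpha_2=\alpha}\tilde V^{\alpha_1}(F_1)\tilde V^{\alpha_2}(F_2)$ near $F_1=F_2=0$ [15]. Adding variables on which $F$ does not depend pulls the filtration back.

We write $\mathsf F$ for Hodge filtrations and $IH^{p,q}(X)$ for the Hodge pieces of intersection cohomology. We also put $\underline h^{p,q}=\dim{\rm Gr}^p_{\mathsf F}H^{p+q}(X,\mathbb C)$.

### 3.2 Bulk and Localised Deformations

Define locally two quotients of $\mathcal T^1$,

$$\mathcal Q=\mathcal T^1/\tilde V^{>2}\mathcal T^1,\qquad \mathcal Q'=\mathcal T^1/\tilde V^{2}\mathcal T^1 .$$

**Theorem 2.** *On a Calabi-Yau $n$-fold these quotients glue to coherent sheaves. For every $i$ there is an exact sequence*

$$0\to\big({\rm Gr}^1_{\mathsf F}H^{n+1-i}(X)\big)^*\to{\rm Ext}^i(\Omega^1_X,\mathcal O_X)\to H^{i-1}(X,\mathcal Q')\to0.\tag{3.1}$$

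*Let $D$ be the cokernel of ${\rm Gr}^1_{\mathsf F}H^{n-1}(X)\to IH^{1,n-2}(X)$. Then there is an exact sequence*

$$0\to IH^{n-1,1}(X)\to T^1_X\to H^0(X,\mathcal Q)\to D^*\to0.\tag{3.2}$$

The proof is in Appendix A. For isolated singularities the mechanism is that of [7, 8]. The theorem identifies it with a Hodge ideal and removes the assumption of isolatedness.

The space $IH^{n-1,1}(X)$ occurs in the cohomology of every resolution of $X$, and we regard it as the space of bulk moduli. We define the number of *localised moduli* as

$$n_l(X)=h^0(X,\mathcal Q).$$

It depends only on a neighbourhood of the singular locus, and

$${\rm CxDef}(X)=\dim IH^{n-1,1}(X)+n_l(X)-\dim D.$$

The defect $D$ vanishes, for instance, when $X$ is a rational homology manifold.

### 3.3 Hypermultiplets on Threefolds

**Corollary 3.** *Let $X$ be a $\mathbb Q$-factorial terminal Calabi-Yau threefold, and let $\sigma_P$ be the rank of the analytic class group at $P$. Then*

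$$n_H^0=\tfrac12\dim IH^3(X)+n_l,\qquad n_l=\tfrac12\sum_P(m_P+\sigma_P),\qquad n_l\le r(X)\le\sum_P\tau_P.\tag{3.3}$$

*Proof.* The singularities are isolated, so $H^2(X)\subset IH^2(X)\cong H^4(X)^*$. For $\mathbb Q$-factorial $X$ one has $b_2=b_4$ [7], and hence $D=0$. Moreover $\dim IH^3=2+2\dim IH^{2,1}$. The first formula now follows from (3.2), and so does the lower bound, since $T^1_X\to H^0(\mathcal Q)$ factors through $\lambda$. The upper bound is $h^0(\mathcal T^1)$.

By (V1) and (V2), the length of $\mathcal Q_P$ is the number of spectral numbers $\le2$. The spectrum lies in $(1,3)$ and is symmetric about 2. The eigenvalue-one part of the Milnor cohomology thus has a single Hodge type, so it is pure and the monodromy acts trivially on it. Its dimension is then $b_2$ of the link, which equals $\sigma_P$ [16, Satz 6.1]. This is the multiplicity of the spectral number 2, and the formula for $n_l$ follows. ∎

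This corollary is essentially contained in [7, 8], and its local term agrees with [4, 5]. A Kleinian point $A_{a-1}$ contributes $\lfloor a/2\rfloor$, which equals $m_P=a-1$ only for the conifold. Section 4 shows that neither inequality in (3.3) can be improved.

### 3.4 Singular Loci of Positive Dimension

Let $V=\{F=0\}$ be an isolated canonical singularity with $F$ weighted homogeneous of degree one. Put $\alpha_0=\sum w_i>1$. If $d_i$ are the degrees of a monomial basis of the Milnor algebra, set

$$\Delta_i=\frac{1-d_i}{\alpha_0-1},\qquad \nu=\sum_{\Delta_i\ge1}(2\Delta_i-1).\tag{3.4}$$

For a threefold $V$, the $\Delta_i$ are the scaling dimensions in the four-dimensional theory obtained from type IIB on $V$ [17, 18]. The values $\Delta>1$ belong to Coulomb branch operators, $\Delta=1$ to masses and $\Delta<1$ to couplings. The sum of $2\Delta-1$ over $\Delta>1$ is the combination of central charges computed in [19].

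We call $X$ *locally trivial of type $V$* along a smooth $Z$ if it is analytically isomorphic to $V\times Z$ near each point of $Z$. In Appendix B we show that $\mathcal T^1$ is then filtered by vector bundles $\mathcal E_\Delta$ on $Z$. Up to finite étale covers, $\mathcal E_\Delta$ is a sum of line bundles of class $\Delta K_Z$. In particular $\mathcal E_1=K_Z\otimes\mathbb W$ for a local system $\mathbb W$ with finite monodromy.

**Theorem 4.** *Let the singular locus $Z$ of a Calabi-Yau $n$-fold $X$ be smooth and connected, with $K_Z$ nef and big. Let $X$ be locally trivial of type $V$ along $Z$. Then $H^j(X,\mathcal Q')=0$ for $j>0$, and*

$$n_l(X)=\sum_{\Delta_i>1}\int_Ze^{\Delta_iK_Z}\,{\rm td}(Z)+h^0(Z,K_Z\otimes\mathbb W).\tag{3.5}$$

*Proof.* The condition $\Delta_i\ge1$ is equivalent to $\alpha_0+d_i\le2$. By (V2) and (V4), the graded pieces of $\mathcal Q$ are the $\mathcal E_\Delta$ with $\Delta\ge1$, and those of $\mathcal Q'$ are the $\mathcal E_\Delta$ with $\Delta>1$.

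For $\Delta>1$ the class $(\Delta-1)K_Z$ is nef and big. Kawamata-Viehweg vanishing on the étale cover of Lemma 8 gives $H^j(Z,\mathcal E_\Delta)=0$ for $j>0$. Riemann-Roch then identifies $h^0(\mathcal Q')$ with the sum in (3.5).

By (3.1), every section of $\mathcal Q'$ comes from $T^1_X$, so it lifts to $\mathcal Q$. The kernel of $\mathcal Q\to\mathcal Q'$ is $\mathcal E_1$. ∎

For curves of A-D-E surface singularities the $\Delta_i$ are the degrees of the Casimirs, and (3.5) is the familiar dimension of a Hitchin base, cf. [20].

### 3.5 Chiral Multiplets on Fourfolds

In a fourfold the transversal type usually jumps at finitely many points. Call a smooth connected curve $C\subset{\rm Sing}\,X$ *Kleinian* if near each of its points $p$ the fourfold has an equation

$$x_1^2+x_2^2+x_3^2+z^a\,h_0(z,c)=0,\qquad a\geq 2,\tag{3.6}$$

where $C=\{x_i=z=0\}$ and $h_0$ is reduced and not divisible by $z$. By the Morse lemma, this holds whenever ${\rm Sing}\,X=C$ and the Hessian has rank at least three along $C$. Put

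$$k=\lfloor a/2\rfloor,\qquad b_p={\rm ord}_p\,h_0(0,c),\qquad b=\sum_pb_p .$$

Let $\gamma_p$ be the colength of $\mathcal J\big((z^{a-2k}h_0)^{1/2}\big)$. It vanishes if $b_p\le1$. The scaling dimensions are $\Delta_j=2(a-j)/(a+2)$, so (3.4) gives

$$\nu_a=\frac{2k^2}{k+1}\quad(a=2k),\qquad\nu_a=\frac{k(4k+3)}{2k+3}\quad(a=2k+1).$$

**Theorem 5.** *Let $X$ be a Calabi-Yau fourfold with $\dim{\rm Sing}\,X\le1$. Suppose that, outside a finite set $\Sigma$, it is locally trivial of weighted homogeneous type along its singular curves.*

*(a) There are rational numbers $\epsilon_p$, depending only on the analytic germs $(X,p)$, such that*

$$\chi(X,\mathcal Q)=\sum_C\nu_C\,(g_C-1)+\sum_{p\in\Sigma}\epsilon_p .$$

*Here $C$ runs over the normalisations of the singular curves.*

*(b) If ${\rm Sing}\,X$ is a connected curve of genus $g_C\ge2$ and $\Sigma=\emptyset$, then*

$$n_l=\nu\,(g_C-1)+\sigma_{\rm inv},\qquad\sigma_{\rm inv}=\dim H^0(C,\mathbb W).\tag{3.7}$$

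*(c) If ${\rm Sing}\,X$ is a Kleinian curve with $g_C\ge1$ and $b>0$, then*

$$n_l=\nu_a\,(g_C-1)+\frac{k(k+3)}{2(a+2)}\,b+\sum_p\gamma_p.\tag{3.8}$$

*For a Kleinian curve with $g_C=0$ one has instead*

$$n_l=\sum_{j=0}^{k-1}\max\Big(0,\;1-2\Delta_j+\frac{(j+2)b}{a+2}\Big)+\sum_p\gamma_p .$$

The proof is in Appendix C. For a locally trivial conifold curve with trivial $\mathbb W$, formula (3.7) gives $n_l=g_C$, as in [10].

### 3.6 The Euler Characteristic of Singular Fourfolds

On a threefold, the total number of moduli is fixed by $\chi_{\rm top}$, $b_2$ and the Milnor numbers [1, 2]. On a fourfold the largest scaling dimension $\Delta_{\max}=1/(\alpha_0-1)$ enters as well.

**Corollary 6.** *In the situation of Theorem 5(b), let $m$ be the transversal Milnor number, and let $X$ be a divisor in a smooth projective fivefold. Then*

$$ {\rm CxDef}(X)=\tfrac16\chi_{\rm top}(X)-8-b_2(X)+\underline h^{1,2}(X)+\tfrac13\,m\,(1+\Delta_{\max})(g_C-1).\tag{3.9}$$

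*Proof.* Serre duality, (3.1) and the vanishing in Theorem 4 give $h^q(\Omega^1_X)=\underline h^{1,q}$ for $q\ne3$. They also give $h^3(\Omega^1_X)={\rm CxDef}(X)$.

Reflexive forms extend to a resolution [21], so $h^0(\Omega_X^{[p]})=h^p(\mathcal O_X)=0$ for $p=1,2,3$. Hence $\underline h^{1,0}=0$, $\underline h^{1,1}=b_2$ and $\underline h^{1,4}=h^0(T_X)=0$. It follows that

$$\chi(\Omega^1_X)=-b_2+\underline h^{1,2}-{\rm CxDef}(X).$$

Let $\chi_{\rm vir}$ be the degree of $c_4$ of the virtual tangent bundle. Since $c_1=0$, Riemann-Roch gives $\chi(\Omega^1_X)=4\chi(\mathcal O_X)-\frac16\chi_{\rm vir}=8-\frac16\chi_{\rm vir}$.

The formula of Parusiński and Pragacz [22] reads $\chi_{\rm vir}-\chi_{\rm top}=\int c(N)^{-1}\cap c_*(\tilde\chi)$. Here $N$ is the normal bundle of $X$, and $\tilde\chi$ is the reduced Euler characteristic of the Milnor fibre, which in our case is $-m\mathbf 1_C$. The right side is therefore $m(2g_C-2+\deg N|_C)$. Finally, $N|_C=\mathcal E_{\Delta_{\max}}$ has degree $\Delta_{\max}(2g_C-2)$. ∎

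## 4 Models With Trivial Gauge Group

### 4.1 The Type II Threefold

Take $B=\mathbb P^2$ and the type II model of [1, §4.2],

$$y^2=x^3+z_1(f_0x+g_0),\tag{4.1}$$

with $f_0$ and $g_0$ general of degrees 11 and 17. Put $u=z_1$ and $v=f_0x+g_0$. At each of the 17 singular points $x=y=z_1=g_0=0$, the equation reads $y^2=x^3+uv$. These are $A_2$ points, with $m_P=2$, $\sigma_P=0$ and

$$\mathcal T^1_P=\mathcal O/(y,u,v,x^2).$$

Since $H^1(T_{\mathbb P^2})=0$, Lemma 1 shows that every deformation has the form $\delta f\,x+\delta g$. Its image under $\lambda$ depends only on the restrictions of $\delta f$ and $\delta g$ to the line $z_1=0$. These form a space of dimension $13+19=32$.

Suppose the image vanishes. Then $\delta g$ vanishes at the 17 points, so $\delta g=p\,g_0$ on the line, with $p$ linear. Modulo $v$ the deformation becomes $(\delta f-pf_0)x$. Its coefficient has degree 12 and must vanish at 17 points, so $\delta f=pf_0$ on the line. The kernel thus has dimension two, and

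$$r(X)=30<34=\sum_Pm_P .$$

The same computation applies when $z_1$ divides $f_0$, which is the second type II model of [1]. In both models 242 of the 272 moduli preserve the singularities, whereas [1] predicts 238.

### 4.2 Models With Constant Axio-Dilaton

Let $B$ be a smooth rational surface and let $X$ be given by $y^2=x^3+g$. Assume that $\{g=0\}$ is a reduced curve whose only singularities are $\delta$ nodes. Then $X$ has $\delta$ points of type $A_2$ and no other singularities, so it is terminal and $\mathbb Q$-factorial. We claim that

$$r(X)=\delta+\rho,\qquad\rho={\rm rank}\big(H^0(-4K_B)\to\mathbb C^\delta\big),\tag{4.2}$$

where the map is evaluation at the nodes.

Let $\mathbb Z_3$ act on $x$ by cube roots of unity. In $\mathcal T^1_P=\langle1,x\rangle$ the invariant line is $\langle1\rangle$, and it maps isomorphically to $\mathcal Q_P$. By Corollary 3, the invariant part of $T^1_X$ therefore has image of dimension $\delta$. The group acts trivially on $H^0(-6K_B)$ and on $H^1(T_B)$. By Lemma 1, the remaining part of $T^1_X$ is the image of $H^0(-4K_B)$, and it contributes $\rho$. This proves (4.2).

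**Seventeen independent nodes.** On $\mathbb P^2$, choose 17 points of a $4\times5$ grid. They impose independent conditions in all degrees $\ge7$, so their ideal $I$ is 8-regular and $I^2(18)$ is globally generated. A general section has nodes at these points and no other singularities. Here $\rho=17$ and $r=34$.

**Eighteen lines.** Let $g$ be a product of 18 general linear forms, so that $\delta=153$. Each line contains 17 nodes. A form of degree 12 through all the nodes is divisible by all 18 lines and must vanish. Hence $\rho=91$ and $r=244$. Since $X$ deforms to the smooth Weierstrass model, ${\rm CxDef}(X)=272$. But $\sum m_P=306$, so the prescription of [1] would leave $273-306=-33$ non-localised hypermultiplets.

**A Halphen base.** Blow up the three corners of the toric boundary of $\mathbb P^2$, and then three alternate corners of the resulting hexagon. The boundary is now a cycle of six $(-2)$-curves and three $(-1)$-curves. Blow up an interior point on each of the latter, and call the surface $B$. The strict transform $\Gamma=\{\gamma=0\}$ of the boundary is an anticanonical cycle of nine $(-2)$-curves.

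As one of the three points moves, $\mathcal O_\Gamma(\Gamma)$ runs through ${\rm Pic}^0(\Gamma)=\mathbb C^*$. Choose it to have order five. For $1\le j\le4$ the bundle $\mathcal O_\Gamma(j\Gamma)$ has no cohomology. The sequences

$$0\to\mathcal O_B((j-1)\Gamma)\to\mathcal O_B(j\Gamma)\to\mathcal O_\Gamma(j\Gamma)\to0$$

then give $H^0(-4K_B)=\mathbb C\gamma^4$ and $H^1(-4K_B)=0$. For $j=5$ they show that $|5\Gamma|$ is a pencil without base points. Let $s$ define a smooth member, which is disjoint from $\Gamma$, and put $g=\gamma s$. Then $\delta=9$ and $\rho=0$.

We collect the results.

| Model | $A_2$ points | $n_l$ | $r(X)$ | $\sum m_P=\sum\tau_P$ |
|---|---|---|---|---|
| Independent nodes | 17 | 17 | 34 | 34 |
| Type II model (4.1) | 17 | 17 | 30 | 34 |
| Eighteen lines | 153 | 153 | 244 | 306 |
| Halphen base | 9 | 9 | 9 | 18 |

**Theorem 7.** *The local-to-global principle (2.2) is false for $\mathbb Q$-factorial terminal Weierstrass threefolds, and $\sum m_P$ can exceed ${\rm CxDef}(X)$. Each bound on $r(X)$ in (3.3) is attained by such a threefold with only $A_2$ points. The number $r(X)$ is not determined by the base, the singularities and the Betti numbers.*

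The last assertion follows from the first two rows: both threefolds have $b_2=b_4=2$, and $b_3=512$ by (2.1). For threefolds which are not $\mathbb Q$-factorial, constraints on $\lambda$ were studied earlier in [23, 24].

### 4.3 Fourfolds Over $\mathbb P^3$

Consider (4.1) over $\mathbb P^3$, with $f_0$ and $g_0$ general of degrees 15 and 23. The fourfold is singular along the plane curve $C=\{z_1=g_0=0\}$, which has $g_C=231$ and $K_C=\mathcal O_C(20)$. The coordinates $u,v$ show that it is locally trivial of type $A_2$. Theorem 5(b) gives

$$n_l=\tfrac75\cdot230=322 .$$

This can be checked directly. The generators $x$ and $1$ of $\mathcal T^1$ give an exact sequence

$$0\to\mathcal O_C(16)\to\mathcal T^1\to\mathcal O_C(24)\to0,$$

whose outer terms are $K_C^{4/5}$ and $\mathcal Q=K_C^{6/5}$. They have 153 and 322 sections, and all of these are induced by $\delta f$ and $\delta g$. Thus $r(X)=h^0(\mathcal T^1)=475$.

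The conjecture of [1] gives $g_Cm_P=462$. It therefore fails whether one counts $n_l$, all local deformations, or those which are realised globally. The variant in [3] is at most 232 for any spin structure, by Clifford's theorem. Doubling either expression to count both members of a vector-like pair does not help, since neither 322 nor 475 is divisible by four.

The ${\rm I}_1$ model of [1, §4.1] is obtained by adding to (4.1) a term $\beta x^2$, with $\beta$ general of degree 8. The same curve is now Kleinian with $a=2$, and it has $b=8\cdot23=184$ simple special points. Formula (3.8) gives

$$n_l=230+\tfrac12\cdot184=322 .$$

So $n_l$ stays constant as $\beta\to0$, while the Milnor number doubles. The same happens over $\mathbb P^2$, where both models have $n_l=17$.

## 5 Models With Gauge Group $SU(2)$

The type III models of [1, §5] have $f=z_1f_0$ and $g=z_1^\kappa g_0$. Take them over $\mathbb P^3$, with $4\le\kappa\le23$ and general $f_0,g_0$. The crepant blow-up of $x=y=z_1=0$ is singular only in the chart

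$$y'^2=x'\,(f_0+z_1x'^2)+z_1^{\kappa-2}g_0 ,$$

along the curve $C=\{x'=y'=z_1=f_0=0\}$. This is a plane curve of degree 15 and genus 91.

Using $f_0+z_1x'^2$ as a coordinate and splitting off the quadratic part gives (3.6). Here $a=\kappa-2$, and $h_0|_C$ is $g_0|_C$ up to a unit. There are thus $b=15(24-\kappa)$ simple special points, and (3.8) becomes

$$n_l=\sum_{j=0}^{k-1}(240-15j),\qquad k=\lfloor\kappa/2\rfloor-1 .$$

For the values of $\kappa$ studied in [1], the results over both bases are as follows.

| $\kappa$ | Type | $n_l$ over $\mathbb P^2$ | Value in [1] | $n_l$ over $\mathbb P^3$ | $g_Cm_P$ |
|---|---|---|---|---|---|
| 4 | $A_1$ | 11 | 11 | 240 | 91 |
| 5 | $A_2$ | 11 | 22 | 240 | 182 |
| 7 | $A_4$ | 22 | 44 | 465 | 364 |

## 6 Conclusions and Outlook

The part of the moduli space which is determined by the singularities alone is counted by the sheaf $\mathcal Q$. It contains the deformations of scaling dimension at least one. The remaining local deformations depend on the bulk moduli, and a compact threefold may realise all, some or none of them. On fourfolds this replaces the conjecture of [1] by (3.7) and (3.8).

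Several questions remain. Theorem 2 applies to arbitrary canonical hypersurface singularities, but our closed formulas assume a weighted homogeneous transversal type that is generically constant. For special points other than (3.6), we have computed only the index $\chi(\mathcal Q)$, in terms of local invariants. We have also not considered $G_4$-flux or superpotentials for the localised fields.

## A Proof of Theorem 2

**Two Hodge ideals.** Locally let $X=\{F=0\}\subset Y$, and put $N=\mathcal O_X(X)$. The module $\mathcal H=\mathcal O_Y(*X)/\mathcal O_Y$ underlies the dual of $\mathbb Q^H_X[n]$, up to a Tate twist. Its lowest weight part $\mathcal M$ is the intersection complex. Their Hodge filtrations are

$$\mathsf F_p\mathcal H=I_p\,\mathcal O_Y((p+1)X)/\mathcal O_Y,\qquad\mathsf F_p\mathcal M=I_p^{W_1}\mathcal O_Y((p+1)X)/\mathcal O_Y ,$$

where $I_p$ and $I_p^{W_1}$ are the Hodge ideals and weighted Hodge ideals. Since $X$ has rational singularities, $I_0=I_0^{W_1}=\mathcal O_Y$ [25]. In particular $I_1$ and $I_1^{W_1}$ contain $F$. Saito's theorem $I_1\equiv\tilde V^2 \bmod F$ [13, Thm. 1] and (V1) give $I_1=\tilde V^2$.

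We claim that $I_1^{W_1}=\tilde V^{>2}$. Let $V^\bullet$ be the Kashiwara-Malgrange filtration on $\bigoplus_j\mathcal O_Y\partial_t^j\delta$. By definition, $\tilde V^{>2}$ consists of the top coefficients $v_1$ of the elements

$$w\,\delta+v_0\,\partial_t\delta+v_1\,\partial_t^2\delta\in V^{>0}.$$

As $\mathcal O_Y\delta\subset V^{>0}$, we may take $w=0$. The condition is then $\partial_tv\in V^{>0}$, where $v=v_0\delta+v_1\partial_t\delta$.

By [25, Thm. A], the ideal $I_1^{W_1}$ consists of the elements $Fv_0+v_1$ with $v\in V^1$ and $t\partial_tv\in V^{>1}$. The second condition is equivalent to $\partial_tv\in V^{>0}$, because $t$ is injective and $V^{>1}=tV^{>0}$. This in turn implies $v\in V^1$, because $\partial_t$ is injective on ${\rm Gr}_V^\alpha$ for $\alpha<1$. The two ideals therefore agree modulo $F$, and both contain $F$.

**The local triangle.** Let $\mathbb D=R\mathcal Hom(-,\omega_X)$. Let $K$ be either the Du Bois complex $\underline\Omega^1_X$ or its intersection version $I\underline\Omega^1_X$. These are graded pieces of the de Rham complexes of $\mathbb Q^H_X[n]$ and of the intersection complex. The natural maps

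$$\Omega^1_X\to\underline\Omega^1_X\to I\underline\Omega^1_X$$

are isomorphisms on the smooth locus, and the second induces ${\rm Gr}^1_{\mathsf F}$ of $H^*(X)\to IH^*(X)$. Moreover, the graded de Rham complex commutes with duality. See [26, 27] for these facts.

Thus $\mathbb DK$ is locally the graded de Rham complex of $\mathcal H$, respectively $\mathcal M$, which involves only ${\rm Gr}_0^{\mathsf F}=N$ and ${\rm Gr}_1^{\mathsf F}=N^2\otimes I/(F)$. Here $I=I_1$, respectively $I=I_1^{W_1}$. In degrees 0 and 1,

$$\mathbb DK=\omega_X\otimes\big[T_Y|_X\xrightarrow{dF}N\otimes I/(F)\big],\qquad\mathbb D\Omega^1_X=\omega_X\otimes\big[T_Y|_X\xrightarrow{dF}N\big],$$

the second by the conormal sequence.

The dual of $\Omega^1_X\to K$ is the evident inclusion, up to a non-zero constant. Indeed, $K$ lies in non-negative degrees, and $\mathcal H^0K$ is the torsion-free sheaf of reflexive one-forms [21]. A morphism $\Omega^1_X\to K$ is therefore determined on the smooth locus, where the two maps agree.

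The cone of the global morphism $\mathbb DK\to\mathbb D\Omega^1_X$ consequently has a single cohomology sheaf, in degree one. After trivialising $\omega_X$, it is a quotient of $\mathcal T^1$ which is locally $N\otimes\mathcal O_Y/I$. This shows that $\mathcal Q'$ and $\mathcal Q$ glue, and it gives triangles

$$\mathbb D\underline\Omega^1_X\to\mathbb D\Omega^1_X\to\mathcal Q'[-1],\qquad\mathbb D\,I\underline\Omega^1_X\to\mathbb D\Omega^1_X\to\mathcal Q[-1].\tag{A.1}$$

**The global argument.** The map $H^q(\Omega^1_X)\to{\rm Gr}^1_{\mathsf F}H^{q+1}(X)$ is onto for all $q$. We recall the standard proof, cf. [28]. The surjection $H^{q+1}(X,\mathbb C)\to H^{q+1}/\mathsf F^2$ factors through $\mathbb H^{q+1}([\mathcal O_X\to\Omega^1_X])$. Lift a class of $\mathsf F^1/\mathsf F^2$ to this group. Since $X$ is Du Bois, $H^{q+1}(\mathcal O_X)=H^{q+1}/\mathsf F^1$, and the lift maps to zero there. It therefore comes from $H^q(\Omega^1_X)$.

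By Serre duality, all the maps $\mathbb H^i(\mathbb D\underline\Omega^1_X)\to{\rm Ext}^i(\Omega^1_X,\omega_X)$ are injective. The first triangle in (A.1) now gives (3.1).

The second triangle gives the exact sequence

$$0\to IH^{1,n-1}(X)^*\to T^1_X\to H^0(\mathcal Q)\to IH^{1,n-2}(X)^*\to H^{n-2}(\Omega^1_X)^* .$$

The first term is $IH^{n-1,1}(X)$ by Poincaré duality. By the surjectivity just proved, the kernel of the last map is $D^*$. This is (3.2). ∎

## B Local Deformations Along a Locally Trivial Stratum

**Lemma 8.** *Let $X$, with $\omega_X$ trivial, be locally trivial of type $V$ along a connected manifold $Z$. The filtrations by degree glue to a filtration of $\mathcal T^1$. Its graded pieces are vector bundles $\mathcal E_\Delta$ on $Z$, of rank $r_\Delta=\#\{i:\Delta_i=\Delta\}$, with the following properties.*

1. *On a finite étale cover, $\mathcal E_\Delta\cong M_\Delta^{\oplus r_\Delta}$, where the line bundle $M_\Delta$ has rational first Chern class $\Delta K_Z$.*
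2. *$\mathcal E_1\otimes K_Z^{-1}$ comes from a local system $\mathbb W$ with finite monodromy.*
3. *For sufficiently divisible $q$, the bundle $(\det\mathcal E_\Delta)^q\otimes K_Z^{-qr_\Delta\Delta}$ has a nowhere vanishing section which is constant in every local trivialisation of $X$. Here $K_Z$ is framed by the form $\theta$ for which the volume form of $X$ is ${\rm Res}(dx/F)\wedge\theta$ along $Z$.*

*Proof.* Let $A=\mathbb C\{x\}/J_F$ be the Milnor algebra, and let $E=\sum w_ix_i\partial_i$ be the Euler field. Let $\Lambda$ be the fibre of $\omega_V$ at the origin, spanned by ${\rm Res}(dx/F)$.

Choose $\ell$ with $\mathfrak m^\ell\subset\mathfrak m^2J_F^2$. Let $G$ be the algebraic group of $\ell$-jets of pairs $(\phi,u)$, consisting of a coordinate change and a unit, with $F\circ\phi\equiv uF\bmod\mathfrak m^{\ell+1}$. It acts on $A$ by $h\mapsto u^{-1}h\circ\phi$, and on $\Lambda$ by $\det d\phi(0)/u(0)$.

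*The Lie algebra.* An element of ${\rm Lie}\,G$ is a pair $(\xi,v)$ with $(\xi-vE)F\in\mathfrak m^{\ell+1}$. We may therefore write $\xi=vE+\xi'+\xi''$, where $\xi'F=0$ and $\xi''$ has coefficients in $\mathfrak m^2J_F$. The partial derivatives $F_i$ form a regular sequence, so $\xi'$ is a combination of the fields $F_i\partial_j-F_j\partial_i$.

It follows that $\xi'+\xi''$ has coefficients in $J_F$ and that its divergence vanishes at the origin. Hence $(\xi,v)$ acts on $A$ as $v\cdot(E-1)$. It preserves the filtration $A_{\ge d}$, acts on the piece of degree $d$ by $v(0)(d-1)$, and acts on $\Lambda$ by $v(0)(\alpha_0-1)$.

*The group.* For $\eta\in G$, the element $\eta(E,1)\eta^{-1}$ of ${\rm Lie}\,G$ acts on $\Lambda$ as $(E,1)$ does, so it has $v(0)=1$. The sum of its generalised eigenspaces in $A$ with eigenvalues $\ge d-1$ is then equal both to $A_{\ge d}$ and to $\eta A_{\ge d}$. So $G$ preserves the filtration.

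The image $\bar G$ of $G$ in $GL({\rm gr}A)\times GL(\Lambda)$ is an algebraic group, and so has finitely many components. Its identity component is a one-dimensional torus. This torus acts on $\Lambda$ with weight $\alpha_0-1$, and on the piece of degree $d$ by the scalar of weight $d-1=-\Delta(\alpha_0-1)$.

*The transition functions.* A change of local trivialisation is a map $(x,c)\mapsto(\phi(x,c),\psi(x,c))$ with $\psi(0,c)=c$. It is the composite of $(x,c)\mapsto(x,\psi(x,c))$ and a holomorphic family of automorphisms of $V$. The first factor preserves the filtration, and acts trivially on its graded pieces and on the volume form along $Z$. The second acts through $G$.

Thus the $\mathcal E_\Delta$, and the line bundle with fibre $\Lambda$, are associated with one principal $\bar G$-bundle on $Z$. That line bundle is $\omega_X|_Z\otimes K_Z^{-1}\cong K_Z^{-1}$.

On the étale cover defined by $\pi_0(\bar G)$ the structure group reduces to the torus, which proves (1). The torus acts trivially on the fibres of $\mathcal E_1\otimes K_Z^{-1}$, which proves (2). A character of $\bar G$ that is trivial on the torus has finite order, which proves (3). ∎

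## C Proof of Theorem 5

**(a)** Let $\mathcal I$ be the ideal of the reduced singular locus, and put $\mathcal G=\bigoplus_j\mathcal I^j\mathcal Q/\mathcal I^{j+1}\mathcal Q$. This is a finite sum, with $\chi(\mathcal G)=\chi(\mathcal Q)$. Let $\mathcal G_C$ be the pull-back of $\mathcal G$ to $C$ modulo torsion. The natural map from $\mathcal G$ to the direct image of $\bigoplus_C\mathcal G_C$ is an isomorphism outside $\Sigma$. Let $e_p$ be the length of its kernel at $p$ minus the length of its cokernel at $p$.

Outside $\Sigma$ we have $\det\mathcal G_C=\bigotimes_{\Delta\ge1}\det\mathcal E_\Delta$. Put $S=\sum_{\Delta_i\ge1}\Delta_i$. Lemma 8(3) gives a nowhere vanishing section of $(\det\mathcal G_C)^q\otimes K_C^{-qS}$ on the punctured curve. The degree of this line bundle is the sum of the winding numbers $w_{\tilde p}$ of the section at the punctures $\tilde p$. Riemann-Roch now gives

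$$\chi(\mathcal G_C)=(2S-{\rm rk}\,\mathcal G_C)(g_C-1)+\frac1q\sum_{\tilde p}w_{\tilde p},\qquad 2S-{\rm rk}\,\mathcal G_C=\nu_C .$$

The claim follows with $\epsilon_p=e_p+\frac1q\sum_{\tilde p\mapsto p}w_{\tilde p}$. This number depends only on the germ $(X,p)$, since multiplying the volume form by a unit does not change a winding number.

**(b)** In (3.5), each $\Delta_i>1$ contributes $(2\Delta_i-1)(g_C-1)$. By Riemann-Roch and Serre duality,

$$h^0(K_C\otimes\mathbb W)={\rm rk}\,\mathbb W\cdot(g_C-1)+h^0(\mathcal O_C\otimes\mathbb W^*).$$

Since the monodromy is finite, holomorphic sections of $\mathcal O_C\otimes\mathbb W^*$ are flat. The last term is therefore $\sigma_{\rm inv}$.

**(c)** For $x_1^2+x_2^2+x_3^2$, the filtration $\tilde V$ first jumps at $3/2$. Applying (V1), (V3) and (V4) to (3.6) gives

$$\mathcal Q_p=\mathbb C\{z,c\}\big/\mathcal J\big((z^ah_0)^{1/2}\big),\qquad\mathcal J\big((z^ah_0)^{1/2}\big)=z^k\,\mathcal J\big((z^{a-2k}h_0)^{1/2}\big).$$

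The curve $z^{a-2k}h_0=0$ is reduced, so $z^k\mathcal Q_p$ has finite length $\gamma_p$. The quotient of $\mathcal Q$ by these finite-length subsheaves is filtered by line bundles $\mathcal L_0,\dots,\mathcal L_{k-1}$ on $C$. The bundle $\mathcal L_j$ is generated locally by $z^j$, and it equals $\mathcal E_{\Delta_j}$ away from the special points.

On a punctured neighbourhood of $p$ in $C$, the substitution $z'=z\,h_0^{1/a}$ locally trivialises $X$. Along $C$ it gives $\theta=h_0^{-1/a}dc$, up to a unit at $p$. The section of Lemma 8(3) is thus, up to such a unit,

$$(z'^j)^{\otimes q}\otimes\theta^{-q\Delta_j}=h_0^{\,q(j+\Delta_j)/a}\,(z^j)^{\otimes q}\otimes(dc)^{-q\Delta_j}.$$

Since $(j+\Delta_j)/a=(j+2)/(a+2)$, summing the vanishing orders gives

$$\deg\mathcal L_j=\Delta_j(2g_C-2)+\frac{j+2}{a+2}\,b.\tag{C.1}$$

If $g_C\ge1$ and $b>0$, then $\Delta_j\ge1$ implies $\deg\mathcal L_j>2g_C-2$. Hence $H^1(\mathcal L_j)=0$. Summing $\chi(\mathcal L_j)$ over $j<k$ and adding $\sum\gamma_p$ gives (3.8).

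If $g_C=0$, the degrees (C.1) increase with $j$. Whenever $\mathcal L_j$ has a section, all deeper pieces of the filtration have $H^1=0$, so the section lifts. Hence $n_l=\sum_jh^0(\mathcal L_j)+\sum_p\gamma_p$, which is the stated formula. ∎
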